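\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sS}{\mathbf{S}}
\newcommand{\bS}{\mathbf{S}^{(2)}}
\newcommand{\PCat}{\mathbf{PCat}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bx}{\mathbin{\Box}}
\DeclareMathOperator{\diag}{diag}

\title{Quasi-categories and Segal spaces: a short comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the Joyal--Tierney equivalences
between quasi-categories, complete Segal spaces and Segal categories.
\end{abstract}

\maketitle

\section*{Introduction}

The notion of quasi-category goes back to Boardman and Vogt \cite{BV}.
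Joyal made quasi-categories the fibrant objects of a model structure on the
category $\sS$ of simplicial sets \cite{J}. Rezk proposed complete Segal
spaces as models for homotopy theories, and made them the fibrant objects
of a model structure on the category $\bS$ of bisimplicial sets \cite{Rez}.
The main theorem of Joyal and Tierney \cite{JT} is that the functor
$i_1^*(X)=X_{\star 0}$ is part of a Quillen equivalence
$$p_1^*:\sS\leftrightarrow\bS:i_1^*.$$
They also obtain a Quillen equivalence going the other way,
$$t_!:\bS\leftrightarrow\sS:t^!,$$
whose left adjoint is a total space functor. The purpose of this paper is
to prove both results directly from the defining properties of the two
model structures.

The composite $t_!p_1^*$ is the identity. The composite $p_1^*t_!$ is joined
to the identity by two projections, given on representables by
$$\Delta[m]\bx\Delta[n]\longleftarrow(\Delta[m]\times\Delta'[n])\bx\Delta[n]
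\longrightarrow(\Delta[m]\times\Delta'[n])\bx 1,$$
where $\Delta'[n]$ is the contractible groupoid on $n+1$ objects. So the
problem is to show that $p_1^*$ and $t_!$ preserve weak equivalences. We
deduce this from one combinatorial lemma, which builds the nerve of a
preordered set from a wedge of two smaller ones. For the ordinal $[n]$, the
lemma exchanges spines and inner horns, in both directions. For
$[m]\times\Delta'[1]$, it takes care of the completeness condition.

The closest earlier proof is that of Ara \cite{A}, who simplified the
original argument by means of Cisinski's theory of simplicial completions
\cite{Ci1}. We do not use that theory, nor the horizontal model structure
common to \cite{JT} and \cite{A}. For the two equivalences above we also
dispense with the description of fibrations between quasi-categories, with
the maximal Kan complex of a quasi-category, and with the cartesian
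closedness of either model structure. In fact we never have to examine a
complete Segal space.

\medskip

Section 1 lists what is assumed about the two model structures. Section 2
contains the lemma on wedges and shows that $p_1^*$ is a left Quillen
functor. Section 3 does the same for $t_!$, and Section 4 concludes the
proof. The rest is supplementary. In Section 5 we recover the two
equivalences with Segal categories, and in the addendum we deduce that
Rezk's model structure is cartesian closed. The appendix states the textbook
facts on model categories that we quote, labelled (M1)--(M5). The epilogue
reviews the other proofs and gives the sources of our methods.

\section{The two model structures}

We fix the notation and recall the model structures to be compared. We also
recall the principle of induction on skeleta.

\medskip

A preordered set is identified with its nerve. We write $\Delta'[n]$ for the
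set $[n]$ preordered by $x\leq y$ for all $x,y$, and we put $J=\Delta'[1]$.
The \emph{spine} $I_n\subseteq\Delta[n]$ is the union of the edges
$(i,i+1)$, with $I_0=\Delta[0]$. The boundary and horn inclusions are
denoted by $\delta_n:\partial\Delta[n]\subset\Delta[n]$ and
$h^i_n:\Lambda^i[n]\subset\Delta[n]$. The horn is \emph{inner} if $0<i<n$.
The inner horns generate the saturated class of \emph{inner anodyne} maps,
and a \emph{quasi-category} is a simplicial set in which they can be filled.

\begin{theorem}[Joyal \cite{J}; see also {\cite[Ch.~3]{Ci2}}]\label{joyal}
There is a model structure on $\sS$ whose cofibrations are the
monomorphisms, whose fibrant objects are the quasi-categories, and in which
the inner horn inclusions are acyclic.
\end{theorem}

Its weak equivalences are the \emph{weak categorical equivalences}. By a
\emph{$J$-homotopy equivalence} we mean a map invertible up to homotopies of
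the form $A\times J\to B$.

\begin{lemma}\label{cylinder}
The projections $A\times\Delta'[n]\to A$ and the $J$-homotopy equivalences
are weak categorical equivalences. A weak categorical equivalence between
quasi-categories is a $J$-homotopy equivalence.
\end{lemma}

\begin{proof}
A map into $\Delta'[n]$ is just a function on vertices, so it extends along
any monomorphism. Hence $A\times\Delta'[n]\to A$ is an acyclic fibration. In
particular $A\times J$ is a cylinder for $A$, and (M2) gives the rest.
\end{proof}

The bisimplicial set $A\bx B$ is defined by $(A\bx B)_{mn}=A_m\times B_n$.
The representables are the $\Delta[m]\bx\Delta[n]$. The functor
$p_1^*(A)=A\bx1$ is left adjoint to the first row functor
$i_1^*(X)=X_{\star0}$. We write $u\bx'v$ and $u\times'v$ for the
pushout-products associated with $\bx$ and $\times$; they are monic when $u$
and $v$ are.

The \emph{vertical} (or Reedy) model structure on $\bS$ has the
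monomorphisms as cofibrations, and its weak equivalences are the maps which
are weak homotopy equivalences on every column $X_{m\star}$. The
cofibrations are generated by the maps $\delta_m\bx'\delta_n$, and the
acyclic cofibrations by the maps $\delta_m\bx'h^i_n$ \cite[\S2]{Rez}.

\begin{theorem}[Rezk {\cite[Theorem 7.2]{Rez}}]\label{rezk}
The vertical model structure has a left Bousfield localisation with respect
to the images under $p_1^*$ of the inclusions
\begin{equation}\label{generators}
I_n\subset\Delta[n]\quad(n\geq2)\qquad\text{and}\qquad\{0\}\subset J.
\end{equation}
\end{theorem}

This is the \emph{model structure for complete Segal spaces}, these being
its fibrant objects. We call its weak equivalences \emph{Rezk equivalences}.
Unless we say otherwise, $\sS$ and $\bS$ carry the model structures of
\ref{joyal} and \ref{rezk}.

\begin{lemma}\label{columns}
The projection $A\bx\Delta[n]\to A\bx1$ is a Rezk equivalence. Hence
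$u\bx\Delta[n]$ is a Rezk equivalence whenever $p_1^*(u)$ is.
\end{lemma}

\begin{proof}
The columns of the projection are the weak homotopy equivalences
$A_m\times\Delta[n]\to A_m$. The second statement follows by three-for-two.
\end{proof}

\begin{lemma}\label{skeleta}
Let $F$ and $G$ be functors from $\bS$ to $\sS$, or from $\bS$ to $\bS$,
which preserve colimits and monomorphisms. If a natural transformation
$\alpha:F\to G$ is a weak equivalence on the representables, then it is a
weak equivalence on every object.
\end{lemma}

\begin{proof}
Let $Sk^rX\subseteq X$ be generated by the $X_{mn}$ with $m+n\leq r$. By the
Eilenberg--Zilber lemma \cite[\S1.3]{Ci2}, the inclusion
$Sk^{r-1}X\subseteq Sk^rX$ is a cobase change of a coproduct of maps
$\delta_m\bx'\delta_n$ with $m+n=r$. The domains of these maps are equal to
their $(r-1)$-skeleta. By (M3) and induction on $r\geq-1$, the map
$\alpha_X$ is a weak equivalence whenever $X=Sk^rX$. The general case
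follows by (M3), since $X=\bigcup_rSk^rX$.
\end{proof}

\section{Wedges and inner horns}

Here we prove that $p_1^*$ is a left Quillen functor. All the horn filling
that this requires is done in Lemma \ref{wedge}.

\begin{definition}
A \emph{cut} of a preordered set $P$ is a partition
$P=A\sqcup\{v\}\sqcup B$, with $A$ and $B$ non-empty, such that
$$a\leq v\leq b\quad\text{and}\quad b\not\leq a
\qquad\text{for all }a\in A,\ b\in B.$$
Its \emph{wedge} is the union of the nerves of $A\cup\{v\}$ and
$\{v\}\cup B$. A \emph{bridge} is a non-degenerate simplex of $P$ having
three consecutive terms $a,v,b$ with $a\in A$ and $b\in B$.
\end{definition}

We use the symbol $\vee$ for a union of two simplicial sets which meet in a
single vertex.

\begin{lemma}\label{wedge}
Given a cut of $P$, let $K_r\subseteq P$ be generated by the wedge and the
bridges of dimension $\leq r$. Then $K_1$ is the wedge, $P=\bigcup_rK_r$,
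and $K_{r-1}\subseteq K_r$ is a cobase change of a coproduct of inner horns
of dimension $r$. In particular, the inclusion of the wedge in $P$ is inner
anodyne.
\end{lemma}

\begin{proof}
A simplex $x_0\leq\dots\leq x_r$ is non-degenerate when its consecutive
terms are distinct. Its terms in $A$ always precede its terms in $B$. If it
is not in the wedge, then it has terms of both kinds, and only $v$ can stand
between the last one in $A$ and the first one in $B$. Hence the
non-degenerate simplices outside the wedge come in pairs
$$\sigma=(\dots,a,v,b,\dots),\qquad\sigma^-=(\dots,a,b,\dots),$$
one for each bridge $\sigma$.

Delete from $\sigma$ any term other than the displayed $v$. In the resulting
face, this $v$ still separates the terms in $A$ from those in $B$. So the
face either lies in the wedge, or becomes a bridge of smaller dimension once
equal consecutive terms are merged. By induction on $r$, the non-degenerate
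simplices of $K_r$ outside the wedge are therefore exactly the $\sigma$ and
$\sigma^-$ with $\dim\sigma\leq r$. Moreover, if $\sigma$ is a bridge of
dimension $r$, then its horn at the displayed $v$ is inner and lies in
$K_{r-1}$. Filling this horn adjoins just two non-degenerate simplices,
$\sigma$ and $\sigma^-$. Filling all these horns thus produces $K_r$.
\end{proof}

\begin{corollary}\label{spine}
The inclusion $I_n\subseteq\Delta[n]$ is inner anodyne.
\end{corollary}

\begin{proof}
For $n\geq2$, cut $[n]$ at $n-1$, and argue by induction using
$I_n=I_{n-1}\vee\Delta[1]\subseteq\Delta[n-1]\vee\Delta[1]\subset\Delta[n]$.
\end{proof}

\begin{proposition}\label{pquillen}
The functor $p_1^*:\sS\to\bS$ is a left Quillen functor.
\end{proposition}

\begin{proof}
It clearly preserves monomorphisms. Let $\W$ be the class of maps $u$ such
that $p_1^*(u)$ is a Rezk equivalence. This class satisfies three-for-two
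and contains the maps \eqref{generators}, and its monomorphisms form a
saturated class by (M1). We must show that it contains every weak
categorical equivalence.

\smallskip
\emph{Step 1: inner anodyne maps belong to $\W$.}
We show that the inner horn $h^i_n$ is in $\W$, by induction on $n$. Cut
$[n]$ at $i$, and consider the inclusions
$$I_n\subseteq\Delta[i]\vee\Delta[n-i]\subseteq\Lambda^i[n]\subset\Delta[n].$$
The first is a composite of two cobase changes of spine inclusions, so it is
in $\W$. The only bridge of dimension $n$ is the top simplex, so
$K_{n-1}=\Lambda^i[n]$. Hence the second inclusion is in $\W$ by \ref{wedge}
and the induction hypothesis. The composite of the three is in $\W$, and
therefore so is the third.

\smallskip
\emph{Step 2: the projection $\Delta[m]\times J\to\Delta[m]$ belongs to $\W$.}
Its domain is the preordered set $P_m=[m]\times J$. By three-for-two, it is
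enough to show that the inclusion $I_m=I_m\times\{0\}\subset P_m$ is in
$\W$. For $m=0$ this is $\{0\}\subset J$. For $m>0$, put
$P'=P_m\setminus\{(m,1)\}$. Cut $P'$ with $v=(m-1,0)$ and $B=\{(m,0)\}$, and
cut $P_m$ with $v=(m,0)$ and $B=\{(m,1)\}$. The two wedges appear in the
sequence
$$I_m=I_{m-1}\vee\Delta[1]\ \subset\ P_{m-1}\vee\Delta[1]\ \subset\ P'
\ \subset\ P'\vee J\ \subset\ P_m.$$
The first inclusion is in $\W$ by induction on $m$, and the third is a
cobase change of $\{0\}\subset J$. The second and the fourth are in $\W$ by
\ref{wedge} and Step 1.

\smallskip
\emph{Step 3: $J$-homotopy equivalences belong to $\W$.}
By Step 2 and \ref{columns}, the projection $X\times p_1^*(J)\to X$ is a
Rezk equivalence when $X$ is representable. By \ref{skeleta} it is one for
every $X$. Taking $X=p_1^*(A)$, we find that $A\times J\to A$ is in $\W$. So
$J$-homotopic maps have the same image in the homotopy category of $\bS$,
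and the claim follows from (M2).

\smallskip
\emph{Step 4.} Let $u:A\to B$ be a weak categorical equivalence. By the
small object argument, choose inner anodyne maps $A\to A'$ and $B\to B'$
into quasi-categories, and extend $u$ to a map $u':A'\to B'$. This is a weak
categorical equivalence by three-for-two, hence a $J$-homotopy equivalence
by \ref{cylinder}. Thus $u'\in\W$ by Step 3, and then $u\in\W$ by Step 1.
\end{proof}

\section{The total space functor}

We now prove that $t_!$ is a left Quillen functor. We also introduce the
functor $Q$ which will serve to compare $p_1^*t_!$ with the identity.

\medskip

Let $t_!:\bS\to\sS$ and $Q:\bS\to\bS$ be the cocontinuous functors given on
representables by
$$t_!(\Delta[m]\bx\Delta[n])=\Delta[m]\times\Delta'[n],\qquad
Q(\Delta[m]\bx\Delta[n])=(\Delta[m]\times\Delta'[n])\bx\Delta[n].$$
The right adjoint of $t_!$ is given by
$t^!(X)_{mn}=\sS(\Delta[m]\times\Delta'[n],X)$. Put $k_!(B)=t_!(1\bx B)$ and
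$\ell_!(B)=Q(1\bx B)$. We have natural isomorphisms
\begin{equation}\label{box}
t_!(A\bx B)=A\times k_!(B),\qquad Q(A\bx B)=p_1^*(A)\times\ell_!(B),
\end{equation}
because in each formula the two sides are cocontinuous in $A$ and in $B$ and
agree on simplices. In particular $t_!p_1^*(A)=A$.

A non-empty subset $S\subseteq[n]$ spans subobjects
$\Delta[S]\subseteq\Delta[n]$ and $\Delta'[S]\subseteq\Delta'[n]$.

\begin{lemma}\label{monic}
If $K\subseteq\Delta[n]$, then $k_!(K)$ is the union in $\Delta'[n]$ of the
$\Delta'[S]$ with $\Delta[S]\subseteq K$. The functors $t_!$ and $Q$
preserve monomorphisms.
\end{lemma}

\begin{proof}
The simplicial set $K$ is the colimit of its faces $\Delta[S]$, ordered by
inclusion. So $k_!(K)$ is the colimit of the corresponding $\Delta'[S]$. A
simplex $x$ of $\Delta'[n]$ is a sequence of elements of $[n]$, and it lies
in $\Delta'[S]$ exactly when $S$ contains its terms. If $K$ has a face with
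this property, then it has a smallest one. Hence $x$ has at most one
preimage in the colimit, which proves the first statement.

The same argument, with pairs of sequences, shows that
$\ell_!(K)\to\Delta'[n]\bx\Delta[n]$ is monic. By \eqref{box}, the functors
$t_!$ and $Q$ thus send $\delta_m\bx'\delta_n$ to the monomorphisms
$\delta_m\times'k_!(\delta_n)$ and $p_1^*(\delta_m)\times'\ell_!(\delta_n)$.
Being cocontinuous, they preserve all monomorphisms.
\end{proof}

\begin{proposition}\label{tquillen}
The functor $t_!:\bS\to\sS$ is a left Quillen functor.
\end{proposition}

\begin{proof}
We begin with the vertical model structure. By \ref{monic} and (M4), we only
have to show that the monomorphism
$t_!(\delta_m\bx'h^i_n)=\delta_m\times'k_!(h^i_n)$ is acyclic. Consider the
contraction
$$\Delta'[n]\times J\to\Delta'[n],\qquad(x,0)\mapsto x,\quad(x,1)\mapsto i.$$
It preserves each $\Delta'[S]$ with $i\in S$, so by \ref{monic} it restricts
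to a contraction of $k_!(\Lambda^i[n])$. For any $A$, the projections from
$A\times k_!(\Lambda^i[n])$ and from $A\times\Delta'[n]$ to $A$ are
therefore $J$-homotopy equivalences. Hence $A\times k_!(h^i_n)$ is an
acyclic cofibration. Now $\Delta[m]\times k_!(h^i_n)$ is a cobase change of
$\partial\Delta[m]\times k_!(h^i_n)$ followed by
$\delta_m\times'k_!(h^i_n)$, so the last map is acyclic by three-for-two.

By (M5), it remains to see that $t_!p_1^*$ sends the maps \eqref{generators}
to weak categorical equivalences. As $t_!p_1^*$ is the identity, this
follows from \ref{spine} and \ref{cylinder}.
\end{proof}

\section{The equivalences with complete Segal spaces}

We can now prove the main theorem. The two equivalences are obtained at the
same time.

\begin{theorem}[Joyal--Tierney {\cite[4.11 and 4.12]{JT}}]\label{main}
Give $\sS$ the model structure for quasi-categories and $\bS$ the model
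structure for complete Segal spaces. Then both adjunctions
$$p_1^*:\sS\leftrightarrow\bS:i_1^*\qquad\text{and}\qquad
t_!:\bS\leftrightarrow\sS:t^!$$
are Quillen equivalences.
\end{theorem}

\begin{proof}
They are Quillen pairs by \ref{pquillen} and \ref{tquillen}. By (M4), it is
enough to show that $p_1^*$ and $t_!$ induce inverse equivalences of
homotopy categories. We know that $t_!p_1^*$ is the identity. In the other
direction, the projections
$$\Delta[m]\bx\Delta[n]\longleftarrow(\Delta[m]\times\Delta'[n])\bx\Delta[n]
\longrightarrow(\Delta[m]\times\Delta'[n])\bx1$$
are natural in $[m]$ and $[n]$. The left one is a Rezk equivalence by
\ref{cylinder}, \ref{pquillen} and \ref{columns}, and the right one by
\ref{columns}. They extend by colimits to natural transformations
$$X\longleftarrow Q(X)\longrightarrow p_1^*t_!(X).$$
These three functors of $X$ preserve colimits, and they preserve
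monomorphisms by \ref{monic}. By \ref{skeleta}, both maps are Rezk
equivalences for every $X$.
\end{proof}

\section{The equivalences with Segal categories}

We derive the two remaining equivalences of \cite{JT}. As in that paper, we
rely here on a theorem of Bergner and on Joyal's theorem that the model
structure for quasi-categories is cartesian closed \cite{J}. We use the
latter in the form that $A\times u$ is a weak categorical equivalence
whenever $u$ is.

\medskip

Let $\PCat\subset\bS$ be the full subcategory of \emph{precategories}, that
is, of bisimplicial sets whose first column $X_0=X_{0\star}$ is discrete. It
carries the model structure for Segal categories of Hirschowitz and Simpson
\cite{HiS}, whose cofibrations are the monomorphisms.

\begin{theorem}[Bergner \cite{B}]\label{bergner}
The inclusion $\pi^*:\PCat\to\bS$ is the left adjoint of a Quillen
equivalence.
\end{theorem}

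The diagonal functor $\diag:\bS\to\sS$ is a left adjoint, and
$\diag(A\bx B)=A\times B$. So the inclusions $\Delta[n]\subseteq\Delta'[n]$
induce a natural map $\diag X\to t_!(X)$.

\begin{lemma}\label{diagonal}
If $X$ is a precategory, then $\diag X\to t_!(X)$ is a weak categorical
equivalence.
\end{lemma}

\begin{proof}
For any bisimplicial set $X$, naturality with respect to the inclusion
$1\bx X_0\subseteq X$ gives a map
$$\alpha_X:D(X)=\diag X\sqcup_{X_0}k_!(X_0)\longrightarrow t_!(X).$$
If $X_0$ is discrete, then $k_!(X_0)=X_0$ and $D(X)=\diag X$. So it is
enough to prove that $\alpha_X$ is always acyclic.

The functor $D$ is cocontinuous. If $X\subseteq\Delta[m]\bx\Delta[n]$, then
$\diag X$ and $k_!(X_0)$ are subobjects of $\Delta[m]\times\Delta'[n]$ by
\ref{monic}. Their intersection is $X_0$, since a simplex of $\diag X$ with
constant first coordinate lies in $X_0$. Thus $D(X)$ is their union. It
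follows that $D(\delta_m\bx'\delta_n)$ is monic, and hence that $D$
preserves monomorphisms. By \ref{skeleta}, we may suppose that
$X=\Delta[m]\bx\Delta[n]$.

The inclusion $I_m\bx I_n\subseteq\Delta[m]\bx\Delta[n]$ is column-wise
equivalent to $p_1^*(I_m)\subseteq p_1^*(\Delta[m])$. It is sent to a weak
categorical equivalence by the functors $t_!$ and $X\mapsto k_!(X_0)$,
according to \ref{tquillen}. The same is true for $\diag$ and
$X\mapsto X_0$ by \ref{spine} and cartesian closedness, and then for $D$ by
(M3). So we may take $X=I_m\bx I_n$. Using (M3) and the decomposition
$I_m=I_{m-1}\vee\Delta[1]$ in each variable, we are reduced to $m,n\leq1$.
If $m$ or $n$ is zero, then $\alpha_X$ is an isomorphism.

If $m=n=1$, then $D(X)$ is the square $\Delta[1]\times\Delta[1]$ with a copy
of $J$ attached along each edge $\{i\}\times\Delta[1]$. Its diagonal
$c:\Delta[1]\to D(X)$ divides it into two halves. Each half $H$ is a
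triangle with $J$ attached along one edge of its spine. Let $e$ be the other
edge of that spine. The inclusions $e\subset e\vee J\subset H$ are cobase
changes of $\{0\}\subset J$ and of $h^1_2$, so they are acyclic. Since $e$
and $c$ are both sections of the first projection $H\to\Delta[1]$, the map
$c:\Delta[1]\to H$ is acyclic. This holds for both halves, so
$c:\Delta[1]\to D(X)$ is acyclic. Finally $\alpha_Xc$ is a section of
$\Delta[1]\times J\to\Delta[1]$, and $\alpha_X$ is acyclic by three-for-two.
\end{proof}

The functor $q^*:\sS\to\PCat$ given by $q^*(A)=A\bx1$ is left adjoint to the
first row functor $j^*$. The functor $d^*=\diag\circ\pi^*$ has a right
adjoint $d_*$, being a composite of left adjoints.

\begin{theorem}[Joyal--Tierney {\cite[5.6 and 5.7]{JT}}]
Both adjunctions
$$q^*:\sS\leftrightarrow\PCat:j^*\qquad\text{and}\qquad
d^*:\PCat\leftrightarrow\sS:d_*$$
are Quillen equivalences.
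\end{theorem}

\begin{proof}
Both left adjoints preserve monomorphisms. By \ref{main} and \ref{bergner},
the functors $p_1^*$, $t_!$ and $\pi^*$ preserve and reflect weak
equivalences and induce equivalences of homotopy categories. The same then
holds for $q^*$, because $\pi^*q^*=p_1^*$. It holds for $d^*$, because of
the natural weak equivalence $d^*\to t_!\pi^*$ of \ref{diagonal}.
\end{proof}

\section{Addendum}

We have not used Rezk's theorem on products, and it can now be deduced from
the corresponding theorem for quasi-categories.

\begin{corollary}[Rezk \cite{Rez}]
The model structure for complete Segal spaces is cartesian closed.
\end{corollary}

\begin{proof}
Let $f$ be a Rezk equivalence. By \eqref{box} and cocontinuity we have
$t_!(p_1^*(A)\times f)=A\times t_!(f)$, which is a weak categorical
equivalence. So $p_1^*(A)\times f$ is a Rezk equivalence by \ref{main}. The
map $(\Delta[m]\bx\Delta[n])\times f$ is column-wise equivalent to
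$p_1^*(\Delta[m])\times f$. Hence $Z\times f$ is a Rezk equivalence for
every $Z$, by \ref{skeleta}. The pushout-product axiom follows by
three-for-two, as in the proof of \ref{tquillen}.
\end{proof}

\section{Appendix}

These are the general facts quoted above. We state them for model categories
in which every object is cofibrant, as is the case throughout the paper.

\begin{itemize}
\item[(M1)] The acyclic cofibrations form a \emph{saturated} class: it is
closed under coproducts, cobase change, transfinite composition and
retracts.

\item[(M2)] A map is a weak equivalence if and only if it becomes invertible
in the homotopy category. A weak equivalence between fibrant objects is a
homotopy equivalence, for any choice of cylinders \cite[\S1.2]{Ho}.

\item[(M3)] A coproduct of weak equivalences is a weak equivalence. An
objectwise weak equivalence between two diagrams $B\leftarrow A\to C$, in
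each of which $A\to B$ is a cofibration, induces a weak equivalence of
colimits. So does an objectwise weak equivalence between two sequences of
cofibrations \cite[1.1.12, 5.1.6 and 5.2.6]{Ho}.

\item[(M4)] A left adjoint which sends the generating cofibrations to
cofibrations, and the generating acyclic cofibrations to acyclic
cofibrations, is a left Quillen functor. A left Quillen functor preserves
weak equivalences, and it is part of a Quillen equivalence if and only if it
induces an equivalence of homotopy categories
\cite[2.1.20, 1.1.12 and 1.3.13]{Ho}.

\item[(M5)] If a left Quillen functor sends the maps of a set $\Sigma$ to
weak equivalences, then it is also a left Quillen functor on the left
Bousfield localisation of its domain with respect to $\Sigma$
\cite[3.3.18]{Hi}.
\end{itemize}

\section{Epilogue}

The proof of Joyal and Tierney works with fibrant objects. It plays the
vertical model structure against a horizontal one in order to characterise
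complete Segal spaces by their rows. This uses two inductions on unions of
faces \cite[Lemmas 3.5 and 3.7]{JT} and the description of fibrations
between quasi-categories. A fibrant replacement of $p_1^*(X)$ is then built
from the maximal Kan complexes in the quasi-categories $X^{\Delta[m]}$.
Cisinski and Moerdijk \cite{CM} extend the comparison to dendroidal sets.

Ara \cite[Remark 8.9]{A} obtains the two equivalences as the first case of a
theorem on $\Theta_n$-spaces. He uses the two Reedy model structures to
identify Rezk's localiser with a simplicial completion, and then applies
\cite[2.3.27]{Ci1}. His argument also draws on Cisinski's theory of regular
localisers, and on Joyal's theorem that the spine inclusions generate the
localiser for quasi-categories. Hebestreit and Steinebrunner \cite{HeS} give
a model-independent proof of the corresponding equivalence of
$\infty$-categories, using unstraightening and a formula for mapping spaces
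in a localisation.

Our tools are classical, and we do not claim them as new. The principle that
realisation along a cosimplicial resolution is homotopy inverse to the
constant functor underlies \cite[\S2.3]{Ci1}; see also \cite{D} and
\cite{RSS}. Section 4 is an instance of it, carried out by the usual device
of comparing two resolutions through their product. The functors $t_!$ and
$k_!$ and the first formula of \eqref{box} are taken from \cite{JT}. Lemma
\ref{skeleta} is standard \cite[\S1.3]{Ci2}, and so is the reduction in
Step 4 of \ref{pquillen}; compare \cite[\S2]{HeS}. Pairing simplices is a
familiar way of producing anodyne maps, and the last assertion of Lemma
\ref{wedge} is also a consequence of Joyal's lemma on joins
\cite[2.1.2.3]{Lu}.

What we have not seen elsewhere is the use made of the wedge filtration in
Steps 1 and 2 of \ref{pquillen}. For a simplex, the last stage of the
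filtration is the inner horn itself, and this reduces \cite[Lemma 3.5]{JT}
to a few lines. For $[m]\times J$, the same filtration produces the
cylinders from the single map $\{0\}\subset J$. Together they allow the
whole comparison to be made on the side of the left adjoints.

\end{document}
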